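\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Difference sets and polynomial recurrence]{Difference sets and polynomial recurrence in all countable abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

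\begin{abstract}
For every countably infinite abelian group $G$ we determine the density $\theta(G)$ at which a difference set is forced to contain a Bohr neighborhood. If $A\subseteq G$ has upper Banach density at least $\theta(G)$, then $A-A$ contains a Bohr set. For every $c<\theta(G)$ there is a set $A$ of density greater than $c$ such that $A-A$ contains no set $g+(B-B)$ with $B$ piecewise syndetic, and indeed no translate of a polynomial multiple return set of a piecewise syndetic set. In particular, some set of integers fails to be a set of measurable recurrence although each of its translates satisfies the polynomial van der Waerden theorem.

The examples can be found inside any set having the relevant recurrence property. This proves two implications asked about by Griesmer, and answers his question on sumsets, in all countably infinite abelian groups.
\end{abstract}

\maketitle

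\section{Introduction}

\subsection{Structure of difference sets}
Throughout, $G$ is a countably infinite abelian group, $\T=\mathbb R/\Z$, and $\|t\|$ is the largest distance from a coordinate of $t\in\T^m$ to $0$. A \emph{Bohr set} is a set $\{g\in G:\|\psi(g)\|<\varepsilon\}$, where $\psi:G\to\T^m$ is a homomorphism and $\varepsilon>0$. Sets containing a translate of a Bohr set are \emph{Bohr neighborhoods}, and a set meeting all of them is \emph{Bohr dense}. For a F{\o}lner sequence $\Phi=(\Phi_n)$ in $G$ we put $\bar d_\Phi(A):=\limsup_n|A\cap\Phi_n|/|\Phi_n|$. The \emph{upper Banach density} $d^*(A)$ is the supremum of $\bar d_\Phi(A)$ over all $\Phi$.

A subset of an abelian group is \emph{syndetic} if finitely many of its translates cover the group. We call $B$ \emph{piecewise syndetic} if it contains a translate of each finite subset of some syndetic set. Bohr sets are syndetic, and if a finite union of sets is piecewise syndetic then so is one of the sets \cite{HS}.

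Let $\mathbb F_p^\omega$ be the direct sum of countably many copies of $\Z/p\Z$. Griesmer \cite{G16} found sets $A\subseteq\mathbb F_2^\omega$, with $d^*(A)$ as close to $\frac12$ as desired, such that $A-A$ contains no set $g+(B-B)$ with $B$ piecewise syndetic. For odd $p$ he found sets $A\subseteq \mathbb F_p^\omega$, with $d^*(A)$ close to $\frac12-\frac1{2p}$, such that $A-A$ contains no Bohr neighborhood. We extend the stronger of these conclusions to every $G$, with the optimal density, and we replace $B-B$ by much smaller sets.

To describe these sets, let $\Lambda$ be a countable abelian group. A map $P:G\to\Lambda$ has \emph{degree at most $d$} if $\partial_{h_1}\cdots\partial_{h_{d+1}}P=0$ for all $h_i\in G$, where $\partial_hP(x):=P(x+h)-P(x)$. For $d,l\geq1$, a \emph{$(d,l)$-system} is a set $\cP$ of at most $l$ maps $P:G\to\Lambda$ of degree at most $d$ with $P(0)=0$. A \emph{system} is a $(d,l)$-system for some $d$ and $l$. For $B\subseteq\Lambda$ let
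\[
\Ret_\cP(B):=\{s\in G:\text{some }x\in B\text{ has }x+P(s)\in B\text{ for all }P\in\cP\}.
\]
The system $\{\mathrm{id}\}$ gives $B-B$. The system $\{s,2s,\dots,ls\}$ gives the common differences of the $(l+1)$-term progressions in $B$.

The integers $q$ for which $qG$ is finite form an ideal. Let $N=N(G)\geq0$ be its generator. Thus $N\neq1$, and $N=0$ exactly when $G$ has unbounded exponent. Define
\[
\theta(G):=\begin{cases}\frac12&\text{if $N$ is even (including $N=0$),}\\ \frac12-\frac1{2N}&\text{if $N$ is odd.}\end{cases}
\]

\begin{theorem}\label{thm:Main}
For every $c<\theta(G)$ there is a set $A\subseteq G$ with $d^*(A)>c$ such that $A-A$ contains no set $g+\Ret_\cP(B)$, where $g\in G$, $\cP$ is a system with values in a group $\Lambda$, and $B\subseteq\Lambda$ is piecewise syndetic. In particular, $A-A$ contains no set $g+(B-B)$ with $B\subseteq G$ piecewise syndetic, and no Bohr neighborhood.
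\end{theorem}

The range of $c$ is exactly right.

\begin{theorem}\label{thm:Critical}
If $A\subseteq G$ and $d^*(A)\geq\theta(G)$, then $A-A$ contains a Bohr set.
\end{theorem}

For $G=\mathbb F_p^\omega$ with $p$ odd, Theorem \ref{thm:Critical} decides the case $d^*(A)=\frac12-\frac1{2p}$, which \cite{G16} leaves open.

\subsection{Background}
By F{\o}lner's theorem \cite{Folner}, when $d^*(A)>0$ the set $A-A$ contains a Bohr set apart from a set of density zero. K\v{r}\'{i}\v{z} \cite{Kriz} showed that in $\Z$ it need not contain any set $B-B$ with $B$ piecewise syndetic, and Forrest \cite{Forrest} did the same in $\mathbb F_2^\omega$. Neither result concerns translates of $B-B$.

Two later papers are the closest to ours. Griesmer \cite{G21} proved that there are sets $A\subseteq\Z$ with density near $\frac12$ such that $A-A$ contains no Bohr neighborhood. Liu, Wu, Yang and Zhang \cite{LWYZ} proved that Hamming balls in $\mathbb F_p^n$ generate Cayley graphs of large chromatic number, which is the ingredient \cite{G16} lacked for odd $p$. They also announce the analogue of K\v{r}\'{i}\v{z}'s theorem, without translates, for all countably infinite abelian groups.

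The problem of excluding all the sets $g+(B-B)$ in a general group, $\Z$ included, is posed in \cite{G17}. We know of no earlier solution for $\Z$. Nor do we know of an earlier result in any group that excludes the sets $\Ret_{\{s,2s\}}(B)$ by a stronger argument or otherwise, even with $g=0$.

\subsection{Dynamical interpretation}
A set $S\subseteq G$ is a \emph{set of measurable recurrence} if, for every probability preserving action $(X,\mu,T)$ of $G$ and every $D\subseteq X$ of positive measure, $\mu(D\cap T^sD)>0$ for some $s\in S$.

We call $S$ \emph{$(d,l)$-recurrent} if for every $(d,l)$-system $\cP$ and every finite coloring of its target group, $S$ contains a nonzero element of $\Ret_\cP(C)$ for some color class $C$. We call $S$ \emph{$(d,l)$-dense} if all its translates are $(d,l)$-recurrent. The $(1,1)$-recurrent sets are the chromatically intersective sets of \cite{G16}, that is, the sets of topological recurrence (see \cite{BM}). Every $(d,l)$-dense set is Bohr dense.

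\begin{theorem}\label{thm:Subset}
Let $S\subseteq G$ be Bohr dense, let $c<\theta(G)$, and let $\Phi$ be a F{\o}lner sequence. There is a set $S'\subseteq S$ with the following properties.
\begin{enumerate}
\item[(a)] $S'$ is Bohr dense, and it is $(d,l)$-dense for each pair $(d,l)$ for which $S$ is.
\item[(b)] Some $A\subseteq G$ has $\bar d_\Phi(A)>c$ and $(A-A)\cap S'=\varnothing$.
\item[(c)] For every $g\in G$, the set $(S'-g)\setminus\{0\}$ is not a set of measurable recurrence.
\end{enumerate}
\end{theorem}

Parts (a) and (c) prove implications (I) and (III) of \cite[Question 5.17]{G16} for every countably infinite $G$. Implication (III) for $\Z$ was proved in \cite{G21}. We do not settle implication (II); see \S\ref{sec:Questions}. Taking $S=G=\Z$ gives the following.

\begin{corollary}\label{cor:Z}
For every $\varepsilon>0$ there is a set $A\subseteq\N$ of upper density greater than $\frac12-\varepsilon$ with this property. For all $g\in\Z$, all $P_1,\dots,P_l\in\Z[t]$ with zero constant term, and every finite coloring of $\Z$, there are $x\in\Z$ and $s\neq0$ such that $g+s\notin A-A$ and $x,x+P_1(s),\dots,x+P_l(s)$ have the same color.
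\end{corollary}

Thus $\N\setminus(A-A)$ is large in the sense of Brown, Graham and Landman \cite{BGL}, but is not a set of measurable recurrence. Every $\mathrm{Nil}_l$ $\mathrm{Bohr}_0$ set contains $\Ret_{\{s,\dots,ls\}}(B)$ for some syndetic $B$ \cite[Theorem A(1)]{HSY}, so $A-A$ contains no translate of such a set either.

\subsection{Sumsets}
Jin \cite{Jin} proved that a sum of two sets of integers of positive upper Banach density is piecewise syndetic. Griesmer asked whether it is enough for one summand to be large in the Bohr topology (\cite{G12}, \cite[Question 1.6]{G16}), and gave a negative answer in $\mathbb F_2^\omega$.

\begin{theorem}\label{thm:Sumset}
The set $S'$ in Theorem \ref{thm:Subset} can be chosen so that, for every $\varepsilon>0$, there is a set $A'\subseteq G$ with $\bar d_\Phi(A')>1-\varepsilon$ for which $A'+S'$ is not piecewise syndetic.
\end{theorem}

Consequently all three implications in \cite[Question 1.6]{G16} are false in every countably infinite abelian group.

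\subsection{Outline of the article}
Section \ref{sec:Outline} describes the method and reduces the recurrence properties to finite ones. Section \ref{sec:Hamming} contains the facts we need about Hamming balls. Theorems \ref{thm:Main}, \ref{thm:Subset} and \ref{thm:Sumset} are proved in \S\ref{sec:Proofs}. In \S\ref{sec:Critical} we prove Theorem \ref{thm:Critical} and state two questions.

\section{Outline of the construction}\label{sec:Outline}

\subsection{Broad approach}
We call a finite set $F\subseteq G$ admissible when a torus rotation certifies that $F+F-F$ is far from recurrent. As in \cite{G21}, we build an increasing sequence of such sets, changing the rotation at each stage, and we recover the dense set $A$ by compactness at the end.

The main step is Proposition \ref{prop:Reach}. It says that for any $u\in G$ we can enlarge an admissible set $F$ to an admissible set $F+E$, while $u+E$ has any prescribed finite amount of polynomial recurrence. For single recurrence, $E$ is modeled on a Hamming ball, as in \cite{Kriz,G16,LWYZ}. The ball preserves admissibility because it hardly moves the argument of a long sum of unit complex numbers, and it creates recurrence by a Borsuk--Ulam theorem.

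We pass from single to polynomial recurrence by the induction of Bergelson and Leibman \cite{BL}, in the color focusing form used by Walters \cite{Walters}. Color focusing produces a difference $s_{a+1}+\cdots+s_b$, where $a$ and $b$ come from the pigeonhole principle, so ordinarily one cannot keep it near $u$. The new idea is to make the partial sums of the $s_j$ follow the vertices of a graph of large chromatic number whose edges all have difference near $u$. Single recurrence then takes the place of the pigeonhole principle.

\subsection{Finite pieces}\label{sec:Finite}
Let $\cP$ be a system with values in $\Lambda$. We say $R\subseteq G$ is \emph{$(\cP,k)$-intersective} if every $k$-coloring of $\Lambda$ has a color class $C$ with $R\cap\Ret_\cP(C)\neq\varnothing$. Here the element $0$ is allowed. For $\cP=\{\mathrm{id}\}$ we just say \emph{$k$-intersective}.

By compactness, a $(\cP,k)$-intersective set $R$ has a finite \emph{witness} $X\subseteq\Lambda$: every $k$-coloring of $X$ contains a monochromatic set $\{x\}\cup\{x+P(s):P\in\cP\}$ with $s\in R$. Likewise, some finite subset of $R$ is $(\cP,k)$-intersective. Given a coloring $\kappa$ of $\Lambda$, the \emph{$X$-pattern} at $y\in\Lambda$ is the coloring $x\mapsto\kappa(y+x)$ of $X$.

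\begin{observation}\label{obs:PWS}
If $R$ is $(\cP,k)$-intersective for all $k$ and $B\subseteq\Lambda$ is piecewise syndetic, then $R$ meets $\Ret_\cP(B)$. Indeed, let $B'$ be a syndetic set whose finite subsets have translates in $B$. Then $\Ret_\cP(B')\subseteq\Ret_\cP(B)$, and $\Lambda$ has a finite coloring each of whose classes lies in a translate of $B'$.
\end{observation}

It suffices to consider one system for each pair $(d,l)$. Let $I$ be the augmentation ideal of the group ring $\Z[G]$, and define $U:G\to\Z[G]/I^{d+1}$ by $U(g)=[g]-[0]$. The ideal $I^{d+1}$ is spanned by the elements $[x]\prod_{i=1}^{d+1}([h_i]-[0])$. So $U$ has degree at most $d$, and every $P$ of degree at most $d$ with $P(0)=0$ is $U$ followed by a homomorphism. Let $\cU_{d,l}$ consist of the $l$ maps into $(\Z[G]/I^{d+1})^l$ which equal $U$ in one coordinate and $0$ in the others. Every $(d,l)$-system is contained in the image of $\cU_{d,l}$ under a homomorphism. Pulling back colorings, we see that a $(\cU_{d,l},k)$-intersective set is $(\cP,k)$-intersective for every $(d,l)$-system $\cP$.

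Call $R$ \emph{$k$-Bohr recurrent} if for every homomorphism $\psi:G\to\T^k$ some $s\in R$ has $\|\psi(s)\|<1/k$. As $\Hom(G,\T^k)$ is compact, some finite subset of $R$ then has the same property.

\begin{definition}
Let $g\in G$ and $k,d,l\in\N$. A set $S$ \emph{passes the test $(g,k)$} if $S-g$ is $k$-Bohr recurrent. It \emph{passes the test $(g,k,d,l)$} if $(S-g)\setminus\{0\}$ is $(\cU_{d,l},k)$-intersective.
\end{definition}

\begin{observation}\label{obs:Tests}
There are countably many tests. A set is Bohr dense if and only if it passes all the tests $(g,k)$. For fixed $d$ and $l$, it is $(d,l)$-dense if and only if it passes all the tests $(g,k,d,l)$. A set passes a test if and only if one of its finite subsets does.
\end{observation}

\section{Hamming balls in tori}\label{sec:Hamming}

Fix $\delta$ with $0<\delta<\theta(G)$. Write $\mu$ for Haar probability measure on any torus, and $\cB_\eta$ for the closed ball $\{t:\|t\|\leq\eta\}$ in it. Let
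\[
\Gamma:=\{t\in\T:Nt=0\}.
\]
So $\Gamma=\T$ when $N=0$, and otherwise $\Gamma$ is cyclic of order $N$. In all cases $\theta(G)$, read modulo $1$, is an element of $\Gamma$.

\subsection{Homomorphisms with dense image}

\begin{lemma}\label{lem:Generic}
For every $m$, the homomorphisms with dense image form a dense subset of $\Hom(G,\Gamma^m)$ in the topology of pointwise convergence.
\end{lemma}

\begin{proof}
If the image of $\rho=(\rho_1,\dots,\rho_m)$ is not dense, then $\sum a_i\rho_i=0$ for some integers $a_i$ which are not all in $N\Z$. There are countably many such tuples, so it is enough to show that each one defines a null subset of the compact group $\Hom(G,\Gamma^m)$.

Suppose $a_j\notin N\Z$. The group $\Xi:=\Hom(G,\Gamma)$ is the dual of $G/NG$, so $a_j\Xi$ is isomorphic to the dual of $a_j(G/NG)$. This is infinite, since $a_jG$ is infinite and $NG$ is finite. Hence the continuous homomorphism $\rho\mapsto\sum a_i\rho_i$ has infinite image. Its kernel has infinite index and is therefore null.
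\end{proof}

\subsection{Admissible sets}

\begin{definition}
A nonempty compact set $K\subseteq\T^m$ is \emph{admissible} if there is a compact $D\subseteq\T^m$ with
\[
\mu(D)>\delta\quad\text{and}\quad D\cap(D+K+K-K)=\varnothing.
\]
A nonempty finite set $F\subseteq G$ is \emph{admissible} if $\rho(F)$ is admissible for some $m$ and some homomorphism $\rho:G\to\Gamma^m\subseteq\T^m$.
\end{definition}

\begin{observation}\label{obs:Open}
An admissible set does not contain $0$, and its nonempty compact subsets are admissible. Disjoint compact sets are at positive distance, so if $K$ is admissible then so is $K+\cB_\eta$ for small $\eta>0$. Hence for every admissible $F\subseteq G$ there is a Bohr set $W$ such that all nonempty finite subsets of $F+W$ are admissible.
\end{observation}

\begin{lemma}\label{lem:Start}
There is an $s_0\in G$ such that $\{s_0\}$ is admissible.
\end{lemma}

\begin{proof}
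An arc $[0,\delta']$ with $\delta<\delta'<\theta(G)$ is disjoint from its translate by $\theta(G)$. So $\theta(G)+\cB_\eta\subseteq\T$ is admissible for some $\eta>0$. By Lemma \ref{lem:Generic}, some homomorphism $G\to\Gamma$ takes a value in this set.
\end{proof}

Let $\Delta:\T^m\to(\T^m)^n$ be the diagonal embedding. The \emph{Hamming ball} $H_r\subseteq(\T^m)^n$ is the set of $(z_1,\dots,z_n)$ with $z_\nu\neq0$ for at most $r$ indices $\nu$.

\begin{lemma}\label{lem:Expand}
Let $K\subseteq\T^m$ be admissible and let $r\in\N$. Then $\Delta(K)+H_r\subseteq(\T^m)^n$ is admissible for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Take $D$ as in the definition, and $\eta>0$ smaller than the distance from $D$ to $D+K+K-K$. We regard the argument of a nonzero complex number as an element of $\T$. Choose $L>6r$ so large that $|w|\geq L$ and $|w'-w|\leq6r$ imply $\|\arg w'-\arg w\|\leq\eta$.

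For $z=(z_{\nu,j})\in(\T^m)^n$ and $j\leq m$, let $w_j(z):=\sum_{\nu=1}^ne^{2\pi iz_{\nu,j}}$. Let $Z$ be the compact set on which $|w_j|\geq L$ for all $j$. By the central limit theorem, $\mu(Z)\to1$ as $n\to\infty$. Define
\[
M:Z\to\T^m,\qquad M(z):=(\arg w_1(z),\dots,\arg w_m(z)).
\]
The set $Z$ is invariant under $\Delta(\T^m)$, and $M(z+\Delta t)=M(z)+t$. So $M$ carries $\mu|_Z$ to a translation invariant measure. Thus the compact set $D':=M^{-1}(D)$ has measure $\mu(Z)\mu(D)$, which exceeds $\delta$ for large $n$.

Put $K':=\Delta(K)+H_r$, and suppose $z,z'\in D'$ have $z'-z\in K'+K'-K'$. Then $z'\in z+\Delta t+H_{3r}$ for some $t\in K+K-K$. Therefore $|w_j(z')-w_j(z+\Delta t)|\leq6r$ for all $j$, and so $\|M(z')-(M(z)+t)\|\leq\eta$. Since $M(z)$ and $M(z')$ lie in $D$, this contradicts the choice of $\eta$.
\end{proof}

\subsection{Chromatic intersectivity of Hamming balls}
To reach the density $\theta(G)$ we need a Borsuk--Ulam theorem for cyclic groups of prime power order. Such theorems are well known \cite{Munkholm,Bartsch}. We give the usual derivation from the following result of Atiyah (\cite[\S2.7]{Atiyah}; see also \cite[\S1]{Komiya}).

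If $\xi$ is a unitary representation of a finite group $C$, then the equivariant $K$-theory of its unit sphere is $R(C)/(\lambda_{-1}\xi)$. Here $R(C)$ is the representation ring, and $\lambda_{-1}\xi=\prod(1-\chi_j)$ when $\xi$ is a sum of one-dimensional representations $\chi_j$. Consequently, if there is a continuous equivariant map from the sphere of $\xi$ to the sphere of $\xi'$, then $\lambda_{-1}\xi$ divides $\lambda_{-1}\xi'$ in $R(C)$.

\begin{lemma}\label{lem:BU}
Let $q=p^a$ be a prime power, $\zeta=e^{2\pi i/q}$, $k\in\N$, and $t=kq^2$. For every continuous map $f$ from the unit sphere of $\mathbb C^t$ to $\mathbb R^k$ there is a point $z$ with $f(z)=f(\zeta z)$.
\end{lemma}

\begin{proof}
Suppose not. The maps $f_j(z):=\sum_{b=0}^{q-1}\zeta^{-bj}f(\zeta^bz)$, $1\leq j<q$, then have no common zero, and $f_j(\zeta z)=\zeta^jf_j(z)$. Let $\chi$ be the character of $\Z/q\Z$ with $\chi(1)=\zeta$. Normalizing $(f_1,\dots,f_{q-1})$ gives an equivariant map from the sphere of $\chi^{\oplus t}$ to the sphere of $(\chi\oplus\cdots\oplus\chi^{q-1})^{\oplus k}$. Evaluating characters at $1\in\Z/q\Z$, we find that $(1-\zeta)^t$ divides $\prod_{j=1}^{q-1}(1-\zeta^j)^k=q^k$ in $\Z[\zeta]$. The norm of $1-\zeta$ is $p$, so $t\leq ak\varphi(q)<kq^2$, a contradiction.
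\end{proof}

For prime $q$, the next lemma is a form of the chromatic bound in \cite{LWYZ}; related bounds appear in \cite{Sabok}. The general position argument is modeled on the proofs of Kneser's conjecture by B\'ar\'any \cite{Barany} and Greene \cite{Greene}.

\begin{lemma}\label{lem:Chromatic}
Let $q$ be a prime power and $k,n\in\N$. Every $k$-coloring of $(\Z/q\Z)^n$ has points $x,x'$ of the same color with $x'_\nu=x_\nu+1$ for all but at most $2kq^2$ indices $\nu$.
\end{lemma}

\begin{proof}
Let $t$ and $\zeta$ be as in Lemma \ref{lem:BU}. Choose complex linear forms $\ell_1,\dots,\ell_n$ on $\mathbb C^t$ such that, for any $2t$ distinct indices $\nu$ and any $j_\nu\in\Z/q\Z$, the real forms $\operatorname{Im}(\zeta^{-j_\nu}\ell_\nu)$ are linearly independent. This is possible because each of these finitely many conditions excludes a proper real algebraic set.

For a unit vector $z$, let $x_\nu(z):=j$ if $\arg\ell_\nu(z)\in[j/q,(j+1)/q)$, and let $x_\nu(z):=0$ if $\ell_\nu(z)=0$. Put
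\[
J(z):=\{\nu:\operatorname{Im}(\zeta^{-j}\ell_\nu(z))=0\text{ for some }j\}.
\]
Then $|J(z)|<2t$. For $\nu\notin J(z)$, the function $x_\nu$ is constant near $z$ and near $\zeta z$, and $x_\nu(\zeta z)=x_\nu(z)+1$.

Color $z$ with the color of $x(z)$, and let $C_1,C_2,\dots$ be the closures of the nonempty color classes. Apply Lemma \ref{lem:BU} to the functions $\dist(\cdot,C_i)$. We obtain a point $z$ such that $z$ and $\zeta z$ lie in the same $C_i$. Now take points $z'$ and $z''$ of color $i$, sufficiently close to $z$ and $\zeta z$ respectively. Then $x(z')$ and $x(z'')$ are as required.
\end{proof}

\section{Proof of Theorems \ref{thm:Main}, \ref{thm:Subset} and \ref{thm:Sumset}}\label{sec:Proofs}

\subsection{Single recurrence}

\begin{definition}
Let $\cP$ be a system. An element $u\in G$ is \emph{$\cP$-reachable} if for every admissible $F\subseteq G$ and every $k\in\N$ there is a finite set $E\subseteq G$ such that
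\[
0\in E,\qquad F+E\text{ is admissible},\qquad u+E\text{ is $(\cP,k)$-intersective}.
\]
\end{definition}

\begin{lemma}\label{lem:Single}
Every $u\in G$ is $\{\mathrm{id}\}$-reachable.
\end{lemma}

\begin{proof}
\textbf{Case 1: $N=0$, or $qu\in NG$ for some prime power $q$.} Let $F$ and $k$ be given. Choose $\rho:G\to\Gamma^m$ and $\eta>0$ such that $K:=\rho(F)+\cB_\eta$ is admissible. There are $v\in\Gamma^m$ and a prime power $q$ with $qv=0$ and $\|v-\rho(u)\|\leq\eta$. Indeed, for $N=0$ we can take $v$ with dyadic rational coordinates, and otherwise we take $v=\rho(u)$.

Let $r=2kq^2$. By Lemma \ref{lem:Expand} and Observation \ref{obs:Open}, there are $n\in\N$ and $\eta'>0$ such that
\[
K':=\Delta(K)+H_r+\cB_{4\eta'}\subseteq(\T^m)^n
\]
is admissible. Lemma \ref{lem:Generic} gives a homomorphism $\rho':G\to(\Gamma^m)^n$ which has dense image and is within $\eta'$ of $\Delta\circ\rho$ on $F\cup\{u\}$. For each $x\in(\Z/q\Z)^n$ choose $h_x\in G$ with $\rho'(h_x)$ within $\eta'$ of $(x_1v,\dots,x_nv)$.

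Let $E$ consist of $0$ and the elements $h_{x'}-h_x-u$, where $x'_\nu=x_\nu+1$ for all but at most $r$ indices. Given a $k$-coloring of $G$, color $x$ with the color of $h_x$. Lemma \ref{lem:Chromatic} shows that $u+E$ is $k$-intersective. Moreover, $\rho'(h_{x'}-h_x-u)$ is within $3\eta'$ of $\Delta(v-\rho(u))+H_r$. It follows that $\rho'(F+E)\subseteq K'$, so $F+E$ is admissible.

\smallskip
\noindent\textbf{Case 2: $N\geq2$ and $u$ is arbitrary.} Write $N$ as a product of coprime prime powers $q_i$, and choose integers $b_i$ with $\sum b_iN/q_i=1$. Then $u$ is the sum of the elements $b_i(N/q_i)u$, each of which falls under Case 1. So it is enough to prove that $u_1+u_2$ is reachable when $u_1$ and $u_2$ are. We use an argument familiar from products of graphs \cite{Hajnal}.

Choose $E_1\ni0$ so that $F+E_1$ is admissible and $u_1+E_1$ is $k$-intersective, with witness $X$. Then choose $E_2\ni0$ so that $F+E_1+E_2$ is admissible and $u_2+E_2$ is $k^{|X|}$-intersective. Given a $k$-coloring $\kappa$ of $G$, there are $y\in G$ and $s_2\in u_2+E_2$ such that $y$ and $y+s_2$ have the same $X$-pattern. In this pattern some points $x$ and $x+s_1$, with $s_1\in u_1+E_1$, have the same color. Hence $\kappa(y+x)=\kappa(y+x+s_1+s_2)$, and $E=E_1+E_2$ works for $u_1+u_2$.
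\end{proof}

\subsection{Polynomial recurrence}
We recall the ordering of systems from \cite{BL}. Give the zero map degree $0$. Two nonzero maps $P,P'$ vanishing at $0$ are \emph{equivalent} if $\deg P=\deg P'>\deg(P-P')$. The \emph{weight} of a system is the sequence whose $d$th term is the number of equivalence classes of degree $d$ represented in it. Weights are compared at the highest degree where they differ, and this is a well-ordering.

\begin{lemma}\label{lem:Weight}
Let $\cP$ be a system of nonzero maps, let $Q\in\cP$ have least degree, and let $Y\subseteq G$ be finite. Put
\[
P_w(s):=P(s+w)-P(w)-Q(s).
\]
Then $\{P_w:P\in\cP,\ w\in Y\}$ is a system of smaller weight than $\cP$.
\end{lemma}

\begin{proof}
We have $P_w(0)=0$, and $P_w-(P-Q)=\partial_wP-P(w)$ has degree less than $\deg P$. If $\deg P>\deg Q$, then $P_w$ is equivalent to $P$. If $P$ is equivalent to $Q$, then $\deg P_w<\deg Q$. In the remaining case $P_w$ is equivalent to $P-Q$, which has degree $\deg Q$ and whose class depends only on the class of $P$. So the number of classes does not increase in any degree above $\deg Q$, and it drops in degree $\deg Q$.
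\end{proof}

\begin{proposition}\label{prop:Reach}
For every system $\cP$, every $u\in G$ is $\cP$-reachable.
\end{proposition}

\begin{proof}
We use induction on the weight, treating all $u$ at once. The zero map may be deleted from $\cP$, and if nothing remains then $E=\{0\}$ works. Otherwise let $Q\in\cP$ have least degree, let $\Lambda$ be the target group, and fix $u$, $F$ and $k$.

\smallskip
\noindent\textbf{Step 1: an ordered graph.} By Lemma \ref{lem:Single} there is a finite $E_0\ni0$ such that $F+E_0$ is admissible and $u+E_0$ is $k^2$-intersective. If $0\in u+E_0$ we are done, so assume $0\notin u+E_0$. We claim that a witness for $u+E_0$ can be listed as $\sigma_0,\dots,\sigma_M$ so that
\begin{equation}\label{eqn:Ordered}
\begin{gathered}
\text{every $k$-coloring of $\{0,\dots,M\}$ has $a<b$}\\
\text{of the same color with }\sigma_b-\sigma_a\in u+E_0.
\end{gathered}
\end{equation}
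Take any listing. If both it and its reverse fail, the product of the two offending colorings is a $k^2$-coloring of the witness in which no two points of the same color differ by an element of $u+E_0$. This is impossible, which proves the claim.

\smallskip
\noindent\textbf{Step 2: focusing.} We construct finite sets $E_1,\dots,E_M\subseteq G$ containing $0$, and finite sets $X_0,\dots,X_M\subseteq\Lambda$. Writing $R_j:=\sigma_j-\sigma_{j-1}+E_j$, we require that $F+E_0+\cdots+E_j$ be admissible and that the following hold.
\begin{enumerate}
\item[$(*_j)$] For every $k$-coloring of $X_j$ there are $x_0,\dots,x_j\in X_j$ and $s_i\in R_i$, $1\leq i\leq j$, such that whenever $0\leq a<b\leq j$ and $P\in\cP$, the point $x_b+P(s_{a+1}+\cdots+s_b)$ lies in $X_j$ and has the color of $x_a$.
\end{enumerate}
Start with $X_0=\{0\}$. Suppose stage $j-1$ is complete, and let
\[
Y:=\bigcup_{a=0}^{j-1}(R_{a+1}+\cdots+R_{j-1}),
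\]
where an empty sum is $\{0\}$. Let $\cP'$ be the system in Lemma \ref{lem:Weight}. By the induction hypothesis, $\sigma_j-\sigma_{j-1}$ is $\cP'$-reachable. We can therefore choose $E_j$ so that $F+E_0+\cdots+E_j$ is admissible and $R_j$ is $(\cP',k^{|X_{j-1}|})$-intersective.

Let $\kappa$ be a $k$-coloring of $\Lambda$. There are $y\in\Lambda$ and $s_j\in R_j$ such that $y$ and all the points $y+P_w(s_j)$, for $P\in\cP$ and $w\in Y$, have the same $X_{j-1}$-pattern $\pi$. Applying $(*_{j-1})$ to $\pi$ gives $x'_0,\dots,x'_{j-1}$ and $s_1,\dots,s_{j-1}$. Set
\[
x_a:=y+x'_a\quad(a<j),\qquad x_j:=y+x'_{j-1}-Q(s_j).
\]
The required equalities of colors with $b<j$ are inherited from $\pi$. For $b=j$ and $a<j$, put $w:=s_{a+1}+\cdots+s_{j-1}\in Y$. Then
\[
x_j+P(w+s_j)=\bigl(y+P_w(s_j)\bigr)+\bigl(x'_{j-1}+P(w)\bigr).
\]
The point $x'_{j-1}+P(w)$ lies in $X_{j-1}$ and has the same $\pi$-color as $x'_a$. This follows from $(*_{j-1})$ if $a<j-1$, and from $P(0)=0$ if $a=j-1$. Hence
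\[
\kappa\bigl(x_j+P(w+s_j)\bigr)=\pi(x'_a)=\kappa(x_a).
\]
So every $k$-coloring of $\Lambda$ contains the desired finite configuration, and compactness provides $X_j$.

\smallskip
\noindent\textbf{Step 3: conclusion.} Let $E:=E_0+\cdots+E_M$, so that $F+E$ is admissible. Given a $k$-coloring $\kappa$ of $\Lambda$, take $x_a$ and $s_i$ from $(*_M)$. By \eqref{eqn:Ordered} there are $a<b$ with $\kappa(x_a)=\kappa(x_b)$ and $\sigma_b-\sigma_a\in u+E_0$. Then
\[
s:=s_{a+1}+\cdots+s_b\in\sigma_b-\sigma_a+E_{a+1}+\cdots+E_b\subseteq u+E,
\]
and $\kappa(x_b+P(s))=\kappa(x_a)=\kappa(x_b)$ for all $P\in\cP$. Thus $u+E$ is $(\cP,k)$-intersective.
\end{proof}

\subsection{Moving into a prescribed set}

\begin{lemma}\label{lem:Transfer}
Let $S\subseteq G$, let $R\subseteq G$ be finite, and let $W$ be a Bohr set.
\begin{enumerate}
\item[(i)] If $S$ is Bohr dense and $R$ is $k^k$-intersective, then $S\cap(R+W)$ is $k$-Bohr recurrent.
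\item[(ii)] If $S$ is $(d,l)$-dense and $R$ is $(\cP,k)$-intersective for a nonempty $(d,l)$-system $\cP$, then $(S\cap(R+W))\setminus\{0\}$ is $(\cP,k)$-intersective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $\psi:G\to\T^k$, divide $\T^k$ into $k^k$ half-open cubes of side $1/k$, and color $g$ by the cube containing $\psi(g)$. We find $h\in R$ with $\|\psi(h)\|<1/k$. Then $\{s\in h+W:\|\psi(s)\|<1/k\}$ is a Bohr neighborhood, so it meets $S$.

(ii) Let $X\subseteq\Lambda$ be a witness for $R$, and let $\kappa$ be a $k$-coloring of $\Lambda$. For some pattern $\pi$, the set $B$ of points with $X$-pattern $\pi$ is piecewise syndetic. Choose $x\in X$ and $h\in R$ such that $x+P(h)\in X$ and $\pi(x+P(h))=\pi(x)$ for all $P\in\cP$. Choose a Bohr set $W'$ with $W'-W'\subseteq W$. As characters separate points, we may also require $-h\notin W'-W'$ if $h\neq0$.

The maps
\[
w\mapsto\bigl(P(h+w)-P(h),\,w\bigr)\in\Lambda\times G,\qquad P\in\cP,
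\]
form a $(d,l)$-system. The set $B\times W'$ is piecewise syndetic in $\Lambda\times G$, and $S-h$ is $(d,l)$-recurrent. By Observation \ref{obs:PWS} there are a nonzero $w\in(S-h)\cap(W'-W')$ and a point $y\in B$ with $y+P(h+w)-P(h)\in B$ for all $P\in\cP$. Then $s:=h+w$ is a nonzero element of $S\cap(R+W)$, and
\[
\kappa(y+x+P(s))=\pi(x+P(h))=\pi(x)=\kappa(y+x)
\]
for all $P\in\cP$.
\end{proof}

\begin{proposition}\label{prop:Union}
Let $S\subseteq G$ be Bohr dense. There are admissible sets $F_0\subseteq F_1\subseteq\cdots$ whose union $V$ has these properties.
\begin{enumerate}
\item[(i)] $S\cap V$ is Bohr dense, and it is $(d,l)$-dense whenever $S$ is.
\item[(ii)] $V$ is $k$-intersective for all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enumerate all the tests $(g,k)$, together with all the tests $(g,k,d,l)$ for which $S$ is $(d,l)$-dense. Let $F_0=\{s_0\}$ be given by Lemma \ref{lem:Start}. Suppose $F_{j-1}$ is defined, and let $g$ and $k$ be the parameters of the $j$th test.

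Apply Proposition \ref{prop:Reach} with $u=s_0-g$. We get a finite $E\ni0$ such that $F_{j-1}+E$ is admissible and $R:=s_0-g+E$ is $k^k$-intersective or $(\cU_{d,l},k)$-intersective, according to the type of the test. Observation \ref{obs:Open} gives a Bohr set $W$ such that the nonempty finite subsets of $F_{j-1}+E+W$ are admissible. By Lemma \ref{lem:Transfer}, applied to $S-g$, the set $S\cap(s_0+E+W)$ passes the $j$th test. So does some finite subset $F'$ of it. The set $F:=F_{j-1}\cup F'$ lies in $F_{j-1}+E+W$, and is therefore admissible.

Finally, Lemma \ref{lem:Single} gives a finite $E'\ni0$ such that $F_j:=F+E'$ is admissible and its subset $s_0+E'$ is $j$-intersective. This completes the recursion. Property (ii) is now clear, and (i) follows from Observation \ref{obs:Tests}.
\end{proof}

\subsection{Constructing the dense sets}

\begin{lemma}\label{lem:Dense}
Let $V$ be the union of an increasing sequence of admissible sets $F_j$, and let $\Omega$ be the family of sets $A\subseteq G$ with $(A-A)\cap(V+V-V)=\varnothing$. Let $\Phi$ be a F{\o}lner sequence.
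\begin{enumerate}
\item[(i)] $V$ is not a set of measurable recurrence.
\item[(ii)] Some $A\in\Omega$ has $\bar d_\Phi(A)\geq\delta$.
\item[(iii)] For every $\varepsilon>0$ there are $A\in\Omega$ and a finite $Y\subseteq G$ with $\bar d_\Phi(A+Y)>1-\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify subsets of $G$ with points of $\{0,1\}^G$, so that $\Omega$ is closed and translation invariant. Let $\rho_j$ and $D_j$ certify that $F_j$ is admissible. Let $\nu_j$ be the distribution of the random set $\{g:z+\rho_j(g)\in D_j\}$, where $z$ is Haar distributed in the torus containing $D_j$. This measure is translation invariant, satisfies $\nu_j\{A:0\in A\}>\delta$, and is carried by sets having no difference in $F_j+F_j-F_j$.

A weak$^*$ limit point of $(\nu_j)$ is therefore an invariant measure on $\Omega$ giving $\{A:0\in A\}$ measure at least $\delta$. Some ergodic component $\nu$ has the same properties. Since $V\subseteq V+V-V$, no $A\in\Omega$ contains two points differing by an element of $V$. So the event $\{A:0\in A\}$ proves (i).

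For finite $Y\subseteq G$, Fatou's lemma and invariance give
\[
\int\bar d_\Phi(A+Y)\,d\nu(A)\geq\limsup_{n\to\infty}\int\frac{|(A+Y)\cap\Phi_n|}{|\Phi_n|}\,d\nu(A)=\nu\{A:0\in A+Y\}.
\]
Taking $Y=\{0\}$ proves (ii). As $Y$ increases to $G$, the right side tends to $\nu\{A:A\neq\varnothing\}$, which equals $1$ by ergodicity. This proves (iii).
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorems \ref{thm:Subset} and \ref{thm:Sumset}]
Choose $\delta$ with $\max(c,0)<\delta<\theta(G)$. Let $V$ be given by Proposition \ref{prop:Union}, and put $S_0:=S\cap V$. Enumerate $G$ as $g_1,g_2,\dots$. Having defined $S_{j-1}$, apply Proposition \ref{prop:Union} to $S_{j-1}-g_j$ to get a set $V_j$, and put $S_j:=S_{j-1}\cap(V_j+g_j)$. Every $S_j$ is Bohr dense, and is $(d,l)$-dense whenever $S$ is.

We now diagonalize, as in \cite{G21}. Enumerate the tests as in the proof of Proposition \ref{prop:Union}, choose a finite subset of $S_j$ passing the $j$th test, and let $S'$ be the union of these finite sets. Then (a) holds by Observation \ref{obs:Tests}. Since $S'\subseteq S\cap V$, Lemma \ref{lem:Dense}(ii) gives (b).

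For (c), note that $S'\setminus S_j$ is finite. So $(S'-g_j)\setminus\{0\}\subseteq V_j\cup E$ for some finite $E$ with $0\notin E$. The set $V_j$ is not a set of measurable recurrence, by Lemma \ref{lem:Dense}(i). Neither is $E$: in the Bernoulli shift on $\{0,1\}^G$, consider the sequences equal to $1$ at $0$ and to $0$ on $E\cup(-E)$. The product of the two actions shows that $V_j\cup E$ is not a set of measurable recurrence. This proves Theorem \ref{thm:Subset}.

Now let $\varepsilon>0$, take $A$ and $Y$ from Lemma \ref{lem:Dense}(iii), and set $A':=A+Y$. As $A-A$ is disjoint from $V+V-V$, the difference set $(A+V)-(A+V)$ is disjoint from $V$. By Proposition \ref{prop:Union}(ii) and Observation \ref{obs:PWS}, $A+V$ is not piecewise syndetic. The set $A'+S'$ is covered by finitely many translates of $A+V$, so it is not piecewise syndetic either. This proves Theorem \ref{thm:Sumset}.
\end{proof}

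\begin{proof}[Proof of Theorem \ref{thm:Main} and Corollary \ref{cor:Z}]
First, $G$ is $(d,l)$-dense for all $d$ and $l$. Indeed, Proposition \ref{prop:Reach} with $F=\{s_0\}$ and $u=s_0$ gives, for every $\cP$ and $k$, a $(\cP,k)$-intersective set which is admissible and hence omits $0$.

Apply Theorem \ref{thm:Subset} with $S=G$. By (a) and Observation \ref{obs:PWS}, $S'$ meets every set $g+\Ret_\cP(B)$ with $B$ piecewise syndetic. By (b), none of these sets is contained in $A-A$. Every Bohr neighborhood contains a set $g+(W-W)$ with $W$ a Bohr set, so the last assertion of Theorem \ref{thm:Main} follows.

For the corollary, take $G=\Z$ and $\Phi_n=\{1,\dots,n\}$, and replace $A$ by $A\cap\N$.
\end{proof}

\section{Proof of Theorem \ref{thm:Critical}}\label{sec:Critical}

\subsection{The critical density}
Write $\theta=\theta(G)$ and suppose $d^*(A)\geq\theta$. Furstenberg's correspondence principle provides a probability preserving action $(X,\mu,T)$ of $G$ and a set $D\subseteq X$ such that $\mu(D)=d^*(A)$ and $\mu(D\cap T^sD)=0$ for all $s\notin A-A$.

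Let $G_0:=\{g\in G:Ng=0\}$. Since $G/G_0\cong NG$ is finite, $G_0$ is a Bohr set. Let $Z:=G_0\setminus(A-A)$. If $Z$ is empty we are done, so assume it is not.

Put $L=2$ if $N$ is even and $L=N$ if $N$ is odd. For every $s\in Z$ we have
\begin{equation}\label{eqn:Orbit}
\sum_{j=0}^{L-1}1_D\circ T^{js}\leq\theta L\quad\text{almost everywhere.}
\end{equation}
For even $N$ this just says that $\mu(D\cap T^sD)=0$. For odd $N$ we have $T^{Ns}=\mathrm{id}$, so almost everywhere no two cyclically consecutive terms of the sum equal $1$. The sum is then at most $(N-1)/2=\theta N$.

The left side of \eqref{eqn:Orbit} has integral $L\mu(D)\geq\theta L$. So equality holds almost everywhere. The function $f:=1_D-\theta$ is nonzero and satisfies $\sum_{j<L}f\circ T^{js}=0$ for all $s\in Z$. Its spectral measure $\tau$ on $\Hom(G,\T)$ is therefore nonzero, and
\[
\int\Bigl|\sum_{j=0}^{L-1}e^{2\pi ij\chi(s)}\Bigr|^2\,d\tau(\chi)=0\qquad\text{for all }s\in Z.
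\]
Since $Z$ is countable, there is a single $\chi$ at which the sum vanishes for every $s\in Z$. Then $\chi(s)$ is a nonzero multiple of $1/L$ in $\T$ for every $s\in Z$. Hence
\[
A-A\supseteq G_0\cap\{g:\|\chi(g)\|<1/L\},
\]
and the right side contains a Bohr set. \qed

\subsection{Questions}\label{sec:Questions}
Lemma \ref{lem:Transfer} uses the recurrence of translates of $S$ other than $S$ itself. For this reason our method does not decide implication (II) of \cite[Question 5.17]{G16}.

\begin{question}
Does every set of topological recurrence contain a set of topological recurrence which is not a set of measurable recurrence?
\end{question}

We also leave open Katznelson's question \cite{Katznelson}, which asks whether $B-B$ contains a Bohr set whenever $B$ is syndetic. One case of it arises from our proof. In Lemma \ref{lem:Single} we treated the primes dividing $N$ one after another, because the Borsuk--Ulam theorem fails for groups such as $\Z/6\Z$ \cite{Bartsch}.

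\begin{question}
Does Lemma \ref{lem:Chromatic} hold for $q=6$, with $2kq^2$ replaced by some other function of $k$ alone?
\end{question}

A negative answer would give a negative answer to Katznelson's question for the direct sum of countably many copies of $\Z/6\Z$. One would place the resulting Hamming balls in separate summands and add the colorings modulo $k$.

\end{document}
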